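\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
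\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title{Finiteness of chiral homology:\@ Quasi-lisse affine and $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\pagestyle{plain}

\begin{abstract}
Let $L$ be a quasi-lisse quotient of a universal affine vertex algebra at a non-critical level. We prove that the chiral homology of every smooth projective curve with coefficients in $L$, and with arbitrary ordinary modules at marked points, is finite-dimensional in every degree. The same holds for every conformal extension of $L$, and for the Drinfeld--Sokolov reductions of these algebras and modules along any nilpotent element. This covers all admissible affine vertex algebras and the $W$-algebras obtained from them. No semisimplicity is assumed, and nothing is assumed about the relations of the associated graded algebra. The proof expresses chiral homology through fibers of modules over a completed Weyl algebra, and makes these modules holonomic by inserting many copies of the vacuum.
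\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vertex algebra $V$ assigns to each smooth projective curve $X$ a space of coinvariants, dual to the space of conformal blocks. Beilinson and Drinfeld~\cite{BD} showed that this space is the zeroth homology of a natural complex. Its homology groups $H_i^{\mathrm{ch}}(X,V)$ are the chiral homology of $X$ with coefficients in $V$.

Unlike its zeroth homology, the whole complex obeys gluing laws when $V$ is not rational. Nafcha~\cite{Naf1} extended it to stable curves and proved that at a node the two branches are tensored over a derived associative algebra. The sequel~\cite{Naf2} identifies the zeroth homology of that algebra with the Zhu algebra. One would like to use such a law as a Verlinde formula for non-rational vertex algebras. For this one must first know that chiral homology groups are finite-dimensional.

In degree zero, finiteness holds for $C_2$-cofinite vertex algebras~\cite{AN}. Most non-rational examples of current interest, among them the affine algebras at fractional admissible level, satisfy only the weaker \emph{quasi-lisse} condition: the associated variety $X_V=\Spec V/C_2(V)$ has finitely many symplectic leaves. Arakawa and Kawasetsu~\cite{AK} proved that this condition gives finiteness in degree zero and genus one. See~\cite{AEL,SYZ,AL} for recent work on the coinvariants of such algebras.

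Less is known in positive degree. Beilinson and Drinfeld computed the chiral homology of enveloping and lattice algebras. Rozenblyum~\cite{Roz}, using a theorem of Teleman~\cite{Tel}, proved vanishing in positive degrees for integrable affine algebras. Van Ekeren and Heluani~\cite{EH} proved that $H_1^{\mathrm{ch}}$ of an elliptic curve is finite-dimensional under two hypotheses: the first Poisson homology of $X_V$ is finite-dimensional, and the kernel of the map from functions on arcs of $X_V$ to $\gr V$ is finitely generated as a differential ideal. The preprint~\cite{Zue} treats $H_1^{\mathrm{ch}}$ in higher genus under the same hypotheses, and asks whether a quasi-lisse condition would suffice.

For affine algebras and their reductions we show that it does, in all degrees and all genera.

\begin{theorem}\label{thm:intro}
(see Section~\ref{subsec:main}) Let $\fg$ be a semisimple Lie algebra, $k$ a non-critical level, and $L$ a quasi-lisse quotient of $V^k(\fg)$. Let $A$ be a vertex operator algebra containing $L$, with the same conformal vector, and let $M_1,\dots,M_n$, $n\geq0$, be ordinary $A$-modules. Let $f\in\fg$ be nilpotent, and let $H_f$ be the Drinfeld--Sokolov reduction, with $H_0$ the identity functor. Then
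\[
\dim H_i^{\mathrm{ch}}\bigl(X,H_f(A);H_f(M_1),\dots,H_f(M_n)\bigr)<\infty
\]
for every smooth projective curve $X$ with $n$ marked points and every $i$.
\end{theorem}

One may take $A=L=L_k(\fg)$ for any admissible $k$~\cite{Ara2}, or for the non-admissible levels $k=-h^\vee/6-1$ in types $D_4,E_6,E_7,E_8$~\cite{AM}. Theorem~\ref{thm:intro} follows from a criterion for algebras over an arbitrary freely generated vertex algebra (Theorem~\ref{thm:criterion}).

The natural approach is to pass to $\gr V$. It meets two obstacles. The relations of $\gr V$ are not under control, and the chiral homology of $\gr V$ is in general infinite-dimensional already in degree zero. We avoid the first by computing over a freely generated algebra $U$ mapping to $V$, and resolving $V$ by free $U$-modules of finite rank. We handle the second by deforming the chiral complex to a complex of modules over a completed Weyl algebra.

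The resolution knows about $X_V$ only in homological degree zero, so it does not by itself bound the singular support of this complex. The key point is that inserting $V$ at $m$ further points does not change the chiral homology of $V$, while it forces the correct support in all degrees below $m$ minus a constant. That support is isotropic by the residue theorem, and a $b$-function argument gives finiteness.

Several ideas come from earlier work. Deducing finiteness from holonomicity when there are finitely many leaves is due to Etingof and Schedler~\cite{ES}. Our isotropy statement is a formal analogue of the theorem that the global nilpotent cone is Lagrangian~\cite{Lau,Fal,Gin}. The passage from $U$ to $V$ is a Hochschild--Serre argument in the manner of~\cite[\S4.4]{BD}.

We do not prove finiteness for every quasi-lisse vertex algebra, since we need the algebra $U$. We treat only smooth curves. We do not claim that the groups vanish for large $i$, or that their dimensions are independent of the curve.

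\subsection{Notations and conventions}

We work over $\CC$ and index complexes homologically.

\begin{itemize}
\item Vertex operator algebras (VOAs) are purely even and graded by $L_0$ with eigenvalues in $\frac12\ZZ$. The grading is bounded below and has finite-dimensional pieces. Homomorphisms preserve the conformal vector.
\item A \emph{graded module} is a weak module with a compatible $\frac12\ZZ$-grading, bounded below and with finite-dimensional pieces. The grading need not be given by $L_0$.
\item A module is \emph{ordinary} if it is a finite sum of graded modules, each graded, up to a shift, by the generalized eigenvalues of $L_0$.
\item $X$ is a smooth connected projective curve of genus $g$, with canonical bundle $K$. If half-integral weights occur we fix $K^{1/2}$, and a coordinate $z$ includes a choice of $dz^{1/2}$.
\item Filtrations are increasing and indexed by $p\in\frac12\ZZ$, with steps of size one. Thus a filtered space is the sum of two parts, indexed by $\ZZ$ and by $\frac12+\ZZ$. We put $\gr_p=G_p/G_{p-1}$. The Rees module is $\bigoplus_pG_p$, and $\hbar$ acts on it by the inclusions $G_p\subset G_{p+1}$.
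\end{itemize}

\subsection{Overview}

Section~\ref{sec:VA} introduces free modules and recalls the properties of chiral homology that we use. In Section~\ref{sec:res} we construct free resolutions over affine and $W$-algebras. In Section~\ref{sec:def} we deform the chiral complex of a freely generated algebra and prove a finiteness statement in families. In Section~\ref{sec:fin} we combine this with two spectral sequences to prove the main theorem.

\section{Vertex algebras and chiral homology}\label{sec:VA}

\subsection{Free modules}

\begin{definition}
A VOA $U$ is \emph{freely generated} if there are homogeneous vectors $a^1,\dots,a^r$, of weights $\Delta_\alpha\geq1$, such that the ordered monomials in the modes $a^\alpha_{(-n)}$, $n\geq1$, applied to the vacuum, form a basis of $U$.
\end{definition}

Fix such a $U$. Then $R=U/C_2(U)=\CC[a^1,\dots,a^r]$ is a graded Poisson algebra with a bracket of degree $-1$. We write $\fX=\Spec R$. For a graded $U$-module $M$, let $G_pM$ be spanned by the vectors
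\[
a^{\alpha_1}_{(-n_1)}\dotsm a^{\alpha_l}_{(-n_l)}m,\qquad n_i\geq1,\quad \Delta_{\alpha_1}+\dots+\Delta_{\alpha_l}+\deg m\in p-\NN .
\]
This is Li's filtration, up to reindexing~\cite{Li,Ara1}. Maps of graded modules preserve it. For $u\in G_pU$ we have
\begin{equation}\label{eq:filt}
u_{(n)}G_qM\subset G_{p+q}M\ \ (n\in\ZZ),\qquad u_{(n)}G_qM\subset G_{p+q-1}M\ \ (n\geq0).
\end{equation}
The algebra $B=\gr U$ is the ring of functions on arcs $\gamma(z)$ in $\fX$, and $R\subset B$ consists of the functions of $\gamma(0)$. If $u$ has weight $p$ and class $\bar u\in R$, then the field $u(z)$ acts on $\gr M$ by $\bar u(\gamma(z))$. The filtration of $U$ is stable under $L_n$ for $n\geq-1$, and the generators are primary in $B$.

\begin{definition}
A graded $U$-module $P$ is \emph{free} if $\gr P$ is a free $B$-module of finite rank. A graded $U$-module is \emph{resolvable} if it has a left resolution, possibly infinite, by free modules and maps of degree zero.
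\end{definition}

We do not require the resolution to stay exact after applying $\gr$.

\begin{definition}
A closed conical Poisson subvariety $Z\subset\fX$ satisfies \emph{condition} (S) if it is a finite union of locally closed symplectic leaves $O$, and the symplectic form $\Omega$ of each leaf extends to a regular form on some resolution of $\overline O$.
\end{definition}

\begin{lemma}\label{lem:regular}
Suppose that $Z$ satisfies \textup{(S)}. Let $\mathcal R$ be a normal Noetherian domain with $\CC$-derivations $D_1,D_2$, and let $\gamma\in Z(\mathcal R)$. Then $\Omega(D_1\gamma,D_2\gamma)\in\mathcal R$, where $\Omega$ is the form of the leaf containing the generic point of $\gamma$.
\end{lemma}

\begin{proof}
By normality we may localize at a prime of height one. Then $\gamma$ lifts to the resolution by the valuative criterion, and there $\Omega$ is regular.
\end{proof}

\begin{example}\label{ex:slice}
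Let $\cS_f\subset\fg^*$ be a Slodowy slice, and let $Z$ be its intersection with a closed union of nilpotent orbits. The leaves of $Z$ are the components of the intersections of $\cS_f$ with these orbits, with the restricted Kirillov--Kostant form~\cite{GG}. That form extends to a resolution of the orbit closure~\cite{Pan}. Pulling it back shows that $Z$ satisfies (S).
\end{example}

\subsection{The chiral complex}

A VOA $V$ defines a chiral algebra on $X$. A weak $V$-module, placed at a point with a coordinate, defines a chiral module~\cite[Chapter~19]{FBZ}.

Let $Y=\Spec\Lambda$ be a smooth affine variety. Let $x_1,\dots,x_n:Y\to X$ be maps with disjoint graphs and with coordinates along them. We write $C_Y(V;N_1,\dots,N_n)$ for the chiral chain complex of $X\times Y\to Y$ with the module $N_s$ at $x_s$~\cite[\S4.2]{BD}. If $Y$ is a point we omit it, and the homology is $H_i^{\mathrm{ch}}(X,V;N_1,\dots,N_n)$. For $n\geq1$ the homology vanishes in negative degrees. We use the following standard properties.

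\begin{enumerate}
\item[(C1)] Without its differential, the complex is the tensor product of $\bigotimes_sN_s$ with a graded flat $\Lambda$-module built from external powers of $V$. The differential is built from the chiral product and the actions on the $N_s$. So the construction extends to dg and to filtered algebras and modules, preserves quasi-isomorphisms, and commutes with $\gr$ and with base change in $Y$.

\item[(C2)] Inserting $V$ itself at a further point does not change the complex, up to quasi-isomorphism~\cite[\S4.4]{BD}.

\item[(C3)] The commutative chiral algebra $B=\gr U$ is the algebra of jets of the bundle $\bigoplus_\alpha K^{\Delta_\alpha}$, and hence the envelope of an abelian Lie${}^*$ algebra. For $n\geq1$ and arbitrary chiral modules $N_s$, the complex $C_Y(B;N_\bullet)$ is naturally quasi-isomorphic to the Koszul complex of
\[
\bigoplus_\alpha\Gamma\bigl(X\times Y\setminus\{x_1,\dots,x_n\},K^{1-\Delta_\alpha}\bigr)
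\]
acting on $\Lambda\otimes\bigotimes_sN_s$. Here a section $\varphi$ acts by $\sum_s\Res_{x_s}\varphi\,a^\alpha(z)$. See~\cite[\S4.8]{BD} and~\cite{FG}.

\item[(C4)] Let $n\geq1$, and let $N$ be a complex of chiral $U$-modules on $X$. Let the trivial square-zero extension $U\oplus N$ act on modules $M_s$ through $U$. Let $Y_k$ be the affine variety of $k$ distinct ordered points of $X\setminus\{x_1,\dots,x_n\}$. Then $\cC_k=C_{Y_k}(U;M_\bullet,N,\dots,N)$ underlies a complex of $D$-modules on $Y_k$. The part of $C(U\oplus N;M_\bullet)$ of degree $k$ in $N$ is quasi-isomorphic to
\[
\bigl(\Gamma_{\mathrm{dR}}(Y_k,\cC_k)[k]\bigr)_{S_k}.
\]
We normalize $\Gamma_{\mathrm{dR}}$ so that a $D$-module has homology in degrees $0,\dots,k$. This formula is obtained by integrating first over the points labelled by $U$; compare~\cite[\S4.4]{BD}.
\end{enumerate}

\section{Free resolutions over affine and $W$-algebras}\label{sec:res}

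\subsection{Affine algebras}

In this subsection $U=V^k(\fg)$, and $L=U/I$ is quasi-lisse. The variety $X_L\subset\fg^*$ is a conical finite union of coadjoint orbits, so it lies in the nilpotent cone.

Put $\fn=t^{-1}\fg[t^{-1}]$. For a graded $\fg[t]$-module $E$, let $\Ind E\simeq U(\fn)\otimes E$ be the induced $U$-module. If $E$ is finite-dimensional then $\gr\Ind E=B\otimes E$, so $\Ind E$ is free. We denote by $E_\lambda$ the simple $\fg$-module of highest weight $\lambda$. A subscript $\lambda$ on any other $\fg$-module denotes its isotypic component.

\begin{proposition}\label{prop:FP}
If $M$ is an ordinary $L$-module, then $H_j(\fn,M)$ is finite-dimensional for every $j$.
\end{proposition}

\begin{proof}
We may assume that $M$ is graded by the generalized eigenvalues of $L_0$, up to a shift. Choose a resolution $P_\bullet\to M$ by induced modules, for instance by iterating the surjection $\Ind M\to M$. Put $T(P)=P/\fn P$. Then $T(P_\bullet)$ computes $H_*(\fn,M)$.

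\emph{Step 1: a natural surjection.} The quadratic Casimir $C\in R$ vanishes on $X_L$. So for some $N$ there is a vector $v\in I$ of weight $2N$ whose class in $R$ is $C^N$. We may take $v$ to be $\fg$-invariant.

Let $F=I_{\leq2N}$. This is a finite-dimensional $\fg[t]$-module. We let $\fg[t^{-1}]$ act on it through the Taylor expansion at $t=1$. By the commutator formula,
\[
P\otimes F\to\prod_nP_n,\qquad w\otimes u\mapsto Y(u,1)w,
\]
is $\fg[t^{-1}]$-linear for every graded $U$-module $P$. Put $\Sigma(P)=(P\otimes F)/\fn(P\otimes F)$. For each degree $n$ we obtain a natural map of $\fg$-modules
\[
\pi_n:\Sigma(P)\to T(P)_n .
\]

Modulo $\fn P$, the zero mode of $v$ acts through a central element of $U(\fg)$ with symbol $C^N$, namely the image of $v$ in the Zhu algebra~\cite{FZ}. This element acts on $E_\lambda$ by $|\lambda|^{2N}+O(|\lambda|^{2N-1})$. Hence there is a constant $\rho$, independent of $P$ and $n$, such that $\pi_n$ is surjective on $\lambda$-isotypic components whenever $|\lambda|>\rho$.

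\emph{Step 2: the map is zero on homology.} The modules $P_j\otimes F$ are free over $U(\fn)$, so $\Sigma(P_\bullet)$ computes $H_*(\fn,M\otimes F)$. By naturality, the map that $\pi_n$ induces on homology comes from the map $M\otimes F\to\prod_nM_n$. This is zero, because $I$ acts trivially on $M$.

Fix $n$ and $\lambda$ with $|\lambda|>\rho$, and let $\Theta(P)$ be the kernel of $\Sigma(P)_\lambda\to T(P)_{n,\lambda}$. The long exact sequence gives an injection
\begin{equation}\label{eq:shift}
H_j(\fn,M)_{n,\lambda}\hookrightarrow H_{j-1}\bigl(\Theta(P_\bullet)\bigr).
\end{equation}

\emph{Step 3: induction.} Filter each $P_j$ by the submodules generated by the vectors of degree at most $n'$. This filtration is natural, exhaustive and bounded below. Its graded pieces are
\[
\bigoplus_\mu\Ind(E_\mu)\otimes\Hom_\fg\bigl(E_\mu,T(P_j)_{n'}\bigr),
\]
where $E_\mu$ is placed in degree $n'$ and is killed by $t\fg[t]$.

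The functors $\Sigma$ and $T$ commute with unions, and are exact on short exact sequences of $U(\fn)$-free modules. By Step~1 the same is true of $\Theta$. Moreover $\Theta(\Ind E_\mu)\subset(E_\mu\otimes F)_\lambda$. This vanishes unless $|\lambda-\mu|\leq c$, where $c$ is the greatest length of a weight of $F$.

Thus $H_{j-1}(\Theta(P_\bullet))=0$ provided that $H_{j-1}(\fn,M)_\mu=0$ for all $\mu$ with $|\lambda-\mu|\leq c$. By~\eqref{eq:shift} and induction on $j$, we get $H_j(\fn,M)_\lambda=0$ for $|\lambda|>\rho+jc$.

\emph{Step 4: conclusion.} By the Sugawara formula, $L_0$ acts on $T(P)_\lambda$, and hence on $H_j(\fn,M)_\lambda$, by a scalar depending only on $\lambda$. So each of the finitely many isotypic components of $H_j(\fn,M)$ lies in a single degree. In each degree the Chevalley complex of $M$ is finite-dimensional.
\end{proof}

\begin{corollary}\label{cor:affine}
The ideal $I$ and all ordinary $L$-modules are resolvable over $U$.
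\end{corollary}

\begin{proof}
Let $M$ be a graded $U$-module with all $H_j(\fn,M)$ finite-dimensional. Then $M$ is generated by $M_{\leq n}$ for some $n$. The kernel of $\Ind(M_{\leq n})\to M$ again has finite-dimensional $\fn$-homology in every degree. Iterating gives a free resolution. This applies to ordinary $L$-modules by Proposition~\ref{prop:FP}, and to $I$ by the sequence $0\to I\to U\to L\to0$.
\end{proof}

\subsection{Drinfeld--Sokolov reduction}

We use the reduction $H_f$ attached to the Dynkin grading. The algebra $\cW=H_f(V^k(\fg))$ is a freely generated VOA~\cite{KW}, and its associated variety is $\cS_f$. We need the following results of Arakawa~\cite[\S4]{Ara2}; see also~\cite[\S6]{Ara3}. They apply to each simple factor of $\fg$ in turn.

\begin{itemize}
\item The functor $H_f$ is exact on graded $V^k(\fg)$-modules.
\item For a finitely generated graded module $P$, the module $\gr H_f(P)$ is the restriction of $\gr P$ from the arc space of $\fg^*$ to the arc space of $\cS_f$.
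\item The associated variety of $H_f(L)$ is $X_L\cap\cS_f$.
\end{itemize}

\begin{corollary}\label{cor:W}
In the setting of Theorem~\ref{thm:intro}, the $\cW$-modules $H_f(A)$ and $H_f(M_s)$ are resolvable. So are the kernel and the cokernel of $\cW\to H_f(A)$. The associated variety of the image satisfies \textup{(S)}.
\end{corollary}

\begin{proof}
By exactness, the kernel, image and cokernel are $H_f(I)$, $H_f(L)$ and $H_f(A/L)$. The $L$-modules $A$, $A/L$ and $M_s$ are ordinary. By the first two facts above, $H_f$ carries the resolutions of Corollary~\ref{cor:affine} to free resolutions over $\cW$. The last claim follows from Example~\ref{ex:slice}.
\end{proof}

\section{Deformation of the chiral complex}\label{sec:def}

In this section $U$ is any freely generated VOA, and $U\to V$ is a homomorphism with kernel $I$. The image $\fz\subset R$ of $I$ is a homogeneous Poisson ideal. We assume that $V$ is resolvable over $U$, and that the zero set $Z=X_{U/I}$ of $\fz$ satisfies (S). Choose homogeneous generators $f_\nu$ of $\fz$, and an integer $\delta\geq0$ with $\delta\geq(2g-2)\deg f_\nu$ for all $\nu$.

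Our goal is the following statement.

\begin{proposition}\label{prop:generic}
Let $Y=\Spec\Lambda$ be smooth and connected. Place resolvable $U$-modules $N_1,\dots,N_n$ at points $x_s:Y\to X$, and place $V$ at $m$ further constant points $y_1,\dots,y_m\in X$. Then, over a dense open subset of $Y$, the $\Lambda$-modules
\[
H_j\bigl(C_Y(U;N_1,\dots,N_n,V,\dots,V)\bigr),\qquad j<m-\delta,
\]
have finitely generated stalks.
\end{proposition}

We may assume that $m\geq1$. Replace each $N_s$ and each copy of $V$ by a free resolution, cut off above homological degree $m$. This does not change the homology in degrees $j<m$. Call the resulting finite complexes $P^1,\dots,P^{n+m}$.

After shrinking $Y$, choose a point $y_0\in X$ disjoint from all the others, with a coordinate $z$. By (C2) we may insert $U$ at $y_0$.

\subsection{The twisted vacuum}

Principal parts at $y_0$ span the first cohomology of any line bundle. So we can choose modes $u_j=a^{\alpha_j}_{(-n_j)}$, $1\leq j\leq d$, whose principal parts $z^{-n_j}$ form a basis of $\bigoplus_\alpha H^1(X,K^{1-\Delta_\alpha})$. Put $w_j=\Delta_{\alpha_j}$, and introduce variables $\xi_j$ of degree $1-w_j$.

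\begin{definition}
Let $\tau=e^{\xi_1u_1}\dotsm e^{\xi_du_d}$. The \emph{twisted vacuum} $U_N$ is the filtered space $U\otimes\CC[\xi]/(\xi)^N$, on which $u\in U$ acts by the field $\tau^{-1}Y(u,z)\tau$. With $\partial_j=\partial/\partial\xi_j$, we put
\[
\nabla_j=\tau^{-1}\circ\partial_j\circ\tau:U_N\to U_{N-1}.
\]
\end{definition}

The $\nabla_j$ are commuting maps of $U$-modules, and $[\nabla_i,\xi_j]=\delta_{ij}$.

To describe the symbols, put $H_j=z^{-n_j}a^{\alpha_j}$, and let $\phi_j=\exp(-\xi_j\{H_j,-\})$. This is a Poisson automorphism of $R[z^{-1}][\![\xi]\!]$. Let
\[
\phi=\phi_d\dotsm\phi_1,\qquad h_j=\phi_d\dotsm\phi_{j+1}(H_j).
\]
Direct differentiation gives, for $b\in R$,
\begin{equation}\label{eq:MC}
\partial_j\phi(b)=\{\phi(b),h_j\},\qquad \partial_ih_j-\partial_jh_i+\{h_i,h_j\}=0 .
\end{equation}
Since $\fz$ is a Poisson ideal, for $b\in\fz$ the series $\phi(b)-b$ has coefficients in $\fz[z^{-1}]$ and no constant term in $\xi$.

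\begin{lemma}\label{lem:symbols}
The modes of $G_pU$ act on $U_N$ with filtration degree at most $p$, and $\nabla_j$ has degree at most $w_j$. On $\gr U_N=B[\xi]/(\xi)^N$, the field $a^\alpha(z)$ acts by $\phi(a^\alpha)(\gamma(z))$, and $\nabla_j$ acts by
\[
p_j=\Res_z h_j(\gamma(z))\,dz .
\]
\end{lemma}

\begin{proof}
The commutator formula reads
\[
[u_j,u(z)]=\sum_{l\geq0}\binom{-n_j}{l}z^{-n_j-l}\,(a^{\alpha_j}_{(l)}u)(z).
\]
By~\eqref{eq:filt}, $\operatorname{ad}u_j$ raises the filtration degree of a field by at most $w_j-1$. The degree of $\xi_j$ compensates for this.

If $u$ has weight $p$, then the terms with $l\geq1$ involve vectors of weight at most $p+w_j-2$. So on symbols $\operatorname{ad}u_j$ acts as $\{H_j,-\}$. This gives the formula for $a^\alpha(z)$. Finally $\nabla_j=\partial_j+\tau^{-1}(\partial_j\tau)$. The first term has degree $w_j-1$. The second has degree $w_j$ and symbol $p_j$.
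\end{proof}

Let $\mathsf D$ be the $\Lambda$-algebra generated by a central element $\hbar$, commuting elements $\xi_j$, and commuting elements $p_j$, with
\[
[p_i,\xi_j]=\delta_{ij}\hbar,\qquad \deg\hbar=1,\quad\deg\xi_j=1-w_j,\quad\deg p_j=w_j .
\]
Let $\widetilde D$ be its graded $\xi$-adic completion. A homogeneous element of $\widetilde D$ is a possibly infinite sum of monomials $\xi^\alpha\hbar^lp^\beta$ of one fixed degree.

We call $|\alpha|+l$ the \emph{order} of such a monomial. Order defines the filtration by powers of the ideal $J=(\xi,\hbar)$. In each degree it gives the $\xi$-adic topology, and $\gr_J\widetilde D=\mathsf D$. So $\widetilde D$ is Noetherian. The quotient $S=\widetilde D/\hbar$ is commutative.

\begin{definition}
The \emph{deformed chiral complex} is the limit, in graded modules,
\[
\widetilde C=\varprojlim_N\operatorname{Rees}\,C_Y(U;P^1,\dots,P^{n+m},U_N).
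\]
\end{definition}

By (C1) and Lemma~\ref{lem:symbols}, this is a complex of $\widetilde D$-modules, with $p_j$ acting by $\nabla_j$. Its terms consist of power series in $\xi$ with coefficients in the terms of the undeformed Rees complex. In particular they are complete, and $\xi_1,\dots,\xi_d,\hbar$ is a regular sequence on them in any order. The complex of Proposition~\ref{prop:generic} is recovered, in the relevant degrees, as $\widetilde C/(\xi,\hbar-1)$.

\subsection{The classical limit}

Let $\cK$ be the graded limit over $N$ of the Koszul complexes in (C3) for the modules $B,\dots,B,\gr U_N$. It is a commutative dg $S$-algebra. By (C1) and (C3),
\begin{equation}\label{eq:classical}
\widetilde C/\hbar\simeq\cK\otimes_{B^{\otimes(n+m)}}\bigl(\gr P^1\otimes\dots\otimes\gr P^{n+m}\bigr).
\end{equation}

\begin{lemma}\label{lem:fg}
The homology groups of $\cK$ and of $\widetilde C/\hbar$ are finitely generated over $S$. The map $S\to\mathcal A=H_0(\cK)$ is surjective. Each $H_j(\widetilde C)$ is finitely generated over $\widetilde D$, and $H_j(\widetilde C)/\hbar$ embeds in $H_j(\widetilde C/\hbar)$.
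\end{lemma}

\begin{proof}
The algebra $B$ is the symmetric algebra on principal parts. The map from sections on the punctured curve to principal parts has kernel $H^0$ and cokernel $H^1$. So, by the choice of the $u_j$,
\[
H_*(\cK/\xi)=\Lambda[p_1,\dots,p_d]\otimes\textstyle\bigwedge^*\Bigl(\bigoplus_\alpha H^0(X,K^{1-\Delta_\alpha})\Bigr).
\]
Since the $\gr P^s$ are finite complexes of finite free modules, $\widetilde C/(\hbar,\xi)$ also has finitely generated homology over $\Lambda[p]$.

Let $E$ be one of our complete complexes, and let $x$ be a central non-zero-divisor among $\xi_j,\hbar$. Then $H_j(E)/x$ embeds in $H_j(E/x)$. Suppose that the cycles $c_i$ generate $H_j(E)/x$. Every homogeneous cycle has the form $\sum_ib_ic_i+\partial e+xc'$, with $c'$ again a cycle. Iterating and summing the resulting series shows that the $c_i$ generate $H_j(E)$.

We apply this to each $\xi_j$ over $S$, and then to $\hbar$ over $\widetilde D$. The same argument shows that $1$ generates $H_0(\cK)$.
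\end{proof}

By the strong residue theorem, $\mathcal A/(\xi)^N$ classifies pairs $(\gamma,\gamma')$ of the following kind. Here $\gamma$ is an arc in $\fX$, and $\gamma'$ is a section of $\bigoplus_\alpha K^{\Delta_\alpha}$ over $X\setminus y_0$, and near $y_0$ they satisfy
\begin{equation}\label{eq:glue}
b(\gamma')=\phi(b)(\gamma),\qquad b\in R .
\end{equation}
The arcs at the other marked points are the expansions of $\gamma'$. Hence $\mathcal A/(\xi)^N=\Lambda\otimes\mathcal A_0/(\xi)^N$, where $\mathcal A_0$ is the algebra obtained when $Y$ is a point and $y_0$ is the only marked point.

Let $\fa\subset\mathcal A$ be the ideal generated by the Taylor coefficients of the series $f_\nu(\gamma(z))$. Define $\fa_0\subset\mathcal A_0$ in the same way. The next lemma is where the points $y_1,\dots,y_m$ are used.

\begin{lemma}\label{lem:support}
For $j<m-\delta$, a power of $\fa$ annihilates $H_j(\widetilde C/\hbar)$.
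\end{lemma}

\begin{proof}
Let $P_\bullet$ be the resolution of $V$. We first show that $\fz\subset B$ annihilates $H_0(\gr P_\bullet)$. The $B$-module $\gr P_0$ is generated by the classes of homogeneous vectors $e$ in $\gr_{\deg e}P_0$. For homogeneous $u\in I$, the vector $u_{(-1)}e$ maps to zero in $V$. So it is the boundary of a vector of $P_1$ of the same degree, and the class of $u_{(-1)}e$ is a boundary in $\gr P_\bullet$.

Now let $\fq\subset\mathcal A$ be a homogeneous prime in the support of $H_j(\widetilde C/\hbar)$. By~\eqref{eq:classical}, there is a spectral sequence computing $H_*(\widetilde C/\hbar)_\fq$ from the complexes
\[
H_q(\cK)_\fq\otimes_{\mathcal A_\fq}\bigotimes_s\bigl(\mathcal A_\fq\otimes_B\gr P^s\bigr),\qquad q\geq0 .
\]
Suppose that $f_\nu(\gamma'(y_s))\notin\fq$ for some $\nu$. Then the factor attached to $y_s$ is a complex of finite free $\mathcal A_\fq$-modules with $H_0=0$. It is therefore homotopy equivalent to a complex in degrees $\geq1$. This can happen for at most $j$ values of $s$. So, over $\mathcal A'=\mathcal A/\fq$, all the sections $f_\nu(\gamma')$ vanish at more than $\delta$ of the points $y_s$.

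We claim that $f_\nu(\gamma)\equiv0$ modulo $(\xi)^N\mathcal A'$ for all $\nu$ and $N$. Assume this for some $N\geq0$. By~\eqref{eq:glue} and the remark after~\eqref{eq:MC},
\[
f_\nu(\gamma')\equiv f_\nu(\gamma)\pmod{(\xi)^{N+1}}.
\]
So modulo $(\xi)^{N+1}$ the section $f_\nu(\gamma')$ is regular at $y_0$. It is then a global section of $K^{\deg f_\nu}$ with more than $\delta$ zeros, and so it vanishes. This proves the claim for $N+1$.

By Krull's intersection theorem, $\fa\subset\fq$. The lemma follows, since $H_j(\widetilde C/\hbar)$ is finitely generated.
\end{proof}

\begin{lemma}\label{lem:isotropic}
The completion of $\mathcal A_0/\fa_0$ at the ideal $(\xi,p)$ has dimension at most $d$.
\end{lemma}

\begin{proof}
Let $\cO$ be the quotient of this completion by a minimal prime, and suppose that $e=\dim\cO>0$. The domain $\cO$ is a quotient of $\CC[\![\xi,p]\!]$. Its $\CC$-derivations form a module of rank $e$, and they are determined by their values on the $\xi_j$ and $p_j$. An isotropic subspace of a symplectic space of dimension $2d$ has dimension at most $d$. So it suffices to prove that
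\begin{equation}\label{eq:isotropic}
\sum_j\bigl(D_1\xi_j\,D_2p_j-D_2\xi_j\,D_1p_j\bigr)=0
\end{equation}
for any two derivations $D_1,D_2$.

Take the local ring of an exceptional divisor on the normalized blow-up of the closed point, and complete it. This gives a local embedding $\cO\subset\kappa[\![t]\!]$, with $\kappa$ a field containing $\CC$. After multiplication by a nonzero element of $\cO$, the $D_a$ extend to $\kappa[\![t]\!]$. We extend them further, coefficientwise, to functions of $z$.

We obtain an arc $\gamma\in Z(\kappa[\![t,z]\!])$. We also obtain a section $\gamma'$ over $X\setminus y_0$, with coefficients in $\kappa[\![t]\!]$. By~\eqref{eq:glue} it too takes values in $Z$. Regard both as points of $Z$ over the field $\kappa(\!(z)\!)(\!(t)\!)$. Each lies in a leaf, and its derivatives along $D_1,D_2$ are tangent to that leaf.

Write $X_h=\{h,-\}$, and normalize the symplectic forms by $\Omega(X_h,v)=-v(h)$. Let $\Phi_*$ be the Jacobian of $\phi$ at $\gamma$. It is invertible and preserves the Poisson bivector, so it preserves $\Omega$. The first identity in~\eqref{eq:MC} gives
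\[
D_a\gamma'=\Phi_*\Bigl(D_a\gamma-\sum_jD_a\xi_j\,X_{h_j}\Bigr).
\]
Therefore $\Omega(D_1\gamma',D_2\gamma')-\Omega(D_1\gamma,D_2\gamma)$ equals
\[
\sum_j\bigl(D_1\xi_j\,(D_2\gamma)(h_j)-D_2\xi_j\,(D_1\gamma)(h_j)\bigr)+\sum_{i,j}D_1\xi_i\,D_2\xi_j\,\{h_i,h_j\}.
\]
By the chain rule and the second identity in~\eqref{eq:MC}, this is
\[
\sum_j\bigl(D_1\xi_j\,D_2[h_j(\gamma)]-D_2\xi_j\,D_1[h_j(\gamma)]\bigr).
\]
Its residue at $z=0$ is the left side of~\eqref{eq:isotropic}.

It remains to see that both terms of the difference have zero residue. Lemma~\ref{lem:regular} gives $\Omega(D_1\gamma,D_2\gamma)\in\kappa[\![t,z]\!]$, which has no residue.

For $\gamma'$, apply Lemma~\ref{lem:regular} to the regular domains $(\cO(X')\otimes\kappa)[\![t]\!]$, where $X'\subset X\setminus y_0$ runs over small affine open subsets. The form $\Omega$ has weight one, because the bracket has degree $-1$. So $\Omega(D_1\gamma',D_2\gamma')\,dz$ is the expansion of a power series in $t$ whose coefficients are regular one-forms on $(X\setminus y_0)_\kappa$. Its residue vanishes by the residue theorem.
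\end{proof}

\subsection{The fiber at the origin}

Let $\fm\subset\widetilde D$ be the two-sided ideal $(\xi,p,\hbar)$. The next lemma adapts the usual $b$-function argument for the restriction of a holonomic module; see~\cite{Bj} for the facts on Weyl algebras that it uses.

\begin{lemma}\label{lem:fiber}
Let $\widetilde N$ be a finitely generated graded $\widetilde D$-module such that
\[
\rk_\Lambda\widetilde N/(\hbar\widetilde N+\fm^k\widetilde N)=O(k^d).
\]
Put $N=\widetilde N/(\hbar-1)$. Then the Koszul homology groups $H_q(\xi;N)$ have finitely generated stalks over a dense open subset of $Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: a holonomic module.} Filtering by powers of $\hbar$ gives $\rk\widetilde N/\fm^k\widetilde N=O(k^{d+1})$.

The $\mathsf D$-module $\gr_J\widetilde N$ is finitely generated, and it is bigraded by degree and order. A monomial $\xi^\alpha\hbar^lp^\beta$ whose order and absolute degree are $O(k)$ has $|\beta|=O(k)$. So there is a constant $c$ such that $\fm^{ck}\widetilde N$ is contained in $J^{k+1}\widetilde N$ in all degrees between $-k$ and $k$. Hence the part of $\gr_J\widetilde N$ with order and absolute degree at most $k$ has rank $O(k^{d+1})$.

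Put $N_0=\gr_J\widetilde N/(\hbar-1)$. It is a finitely generated module over the $d$-th Weyl algebra with coefficients in $\Lambda$. It is graded by
\[
v=\text{degree}-\text{order},\qquad v(p_j)=w_j,\quad v(\xi_j)=-w_j .
\]
Apply words of length at most $k$ to homogeneous generators of $N_0$, and take a homogeneous basis of their span over $\operatorname{Frac}\Lambda$. Using powers of $\hbar$, each basis element lifts to $\gr_J\widetilde N$ in $k$ different orders, all of size $O(k)$. These lifts are linearly independent. So the span has dimension $O(k^d)$, and $N_0\otimes\operatorname{Frac}\Lambda$ is holonomic.

\emph{Step 2: the $b$-function.} Let $\theta$ act on the part of $N_0$ of degree $v$ by $v+\sum_jw_j\xi_jp_j$. This is an endomorphism of $N_0$. Endomorphisms of holonomic modules are algebraic. So, after shrinking $Y$, there is a monic polynomial $b\in\Lambda[s]$ with $b(\theta)=0$.

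Consider the Koszul complex $\bigwedge(e_1,\dots,e_d)\otimes N_0$, with $e_j\mapsto\xi_j$ and $v(e_j)=-w_j$. The homotopy $\sum_jw_j\,e_j\wedge p_j$ shows that $\theta$ acts on its homology in total degree $v$ as the scalar $v$. Hence
\begin{equation}\label{eq:b}
b(v)\cdot H_q(\xi;N_0)_v=0 .
\end{equation}

\emph{Step 3: comparison.} The ring $\widetilde D$ is complete and $\gr_J\widetilde D$ is Noetherian. So a bigraded resolution of $\gr_J\widetilde N$ by finite free modules lifts to a resolution $\widetilde F_\bullet\to\widetilde N$ by finite free $\widetilde D$-modules. Then $H_*(\xi;N)$ is the homology of
\[
\overline F_\bullet=\widetilde F_\bullet/\bigl(\xi\widetilde F_\bullet+(\hbar-1)\widetilde F_\bullet\bigr).
\]
The terms of this complex are finite free $\Lambda[p]$-modules. Filter them by $v$. On each term the filtration is exhaustive and bounded below, and its pieces are finitely generated over $\Lambda$.

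The terms of lowest order in the differential are those with the highest value of $v$. So the differential preserves the filtration, and the associated graded complex computes $H_*(\xi;N_0)$.

By~\eqref{eq:b}, $H_q(\xi;N)$ therefore has an exhaustive filtration, bounded below, whose $v$-th graded piece is finitely generated and killed by $b(v)$. Since $b$ is monic, at any given point of $Y$ the function $b(v)$ is a unit for all but finitely many $v$. So the stalk at that point is finitely generated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $j<m-\delta$, and put $\widetilde N_j=H_j(\widetilde C)$. By Lemmas~\ref{lem:fg} and~\ref{lem:support}, $\widetilde N_j/\hbar$ is a finitely generated module over $\mathcal A/\fa^l$ for some $l$. By Lemma~\ref{lem:isotropic}, $\widetilde N_j$ satisfies the hypothesis of Lemma~\ref{lem:fiber}.

The $\xi_j$ form a regular sequence on $\widetilde C$, and setting $\hbar=1$ is exact on graded modules. So there is a spectral sequence
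\[
H_q\bigl(\xi;\widetilde N_j/(\hbar-1)\bigr)\Rightarrow H_{q+j}\bigl(\widetilde C/(\xi,\hbar-1)\bigr).
\]
Now apply Lemma~\ref{lem:fiber}.
\end{proof}

\section{Finiteness of chiral homology}\label{sec:fin}

\subsection{Filtrations and the spectral sequences}

Let $U\to V$ be a homomorphism of VOAs, with kernel $I$ and cokernel $Q$. Both define chiral $U$-modules on $X$. Place $V$-modules $M_s$ at a nonempty finite set of points. On the configuration space $Y_{k+l}$ of its complement, let $\cC_{k,l}$ be the complex of $D$-modules
\[
\cC_{k,l}=C_{Y_{k+l}}(U;M_\bullet,\underbrace{I,\dots,I}_{k},\underbrace{Q,\dots,Q}_{l}).
\]

\begin{lemma}\label{lem:descent}
Suppose that $H_q(\cC_{k,l})$ is holonomic whenever $q+k+l\leq i$. Then $H_i^{\mathrm{ch}}(X,V;M_\bullet)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Filter $V$ by placing the image $\overline U=U/I$ in degree zero and all of $V$ in degree one. Place the modules in degree zero. The associated graded algebra is the square-zero extension $\overline U\oplus Q$. This gives a first spectral sequence.

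Next, replace $\overline U$ by the quasi-isomorphic dg chiral algebra $[I\to U]$, with $I$ in homological degree one. Filter it by the subalgebra $U$. The associated graded algebra is now the square-zero extension $U\oplus(I[1]\oplus Q)$. This gives a second spectral sequence.

Both filtrations of the chiral complex are exhaustive and bounded below. By (C4), the final graded pieces are direct summands of the complexes
\[
\Gamma_{\mathrm{dR}}(Y_{k+l},\cC_{k,l})[2k+l].
\]
Only the modules $H_q(\cC_{k,l})$ with $q+2k+l\leq i$ contribute to homology in degree $i$. There are finitely many of them, and holonomic $D$-modules have finite-dimensional de Rham cohomology~\cite[Chapter~3]{HTT}.
\end{proof}

\begin{lemma}\label{lem:holonomic}
Let $\cC$ be a complex of $D$-modules on a smooth variety $Y$ of dimension $e$, with homology in non-negative degrees. Suppose that for every smooth connected affine locally closed subvariety $\iota:Y'\to Y$ and every $j\leq i$, the module $H_j(L\iota^*\cC)$ has finitely generated stalks over a dense open subset of $Y'$. Then $H_q(\cC)$ is holonomic for $q\leq i-e$.
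\end{lemma}

\begin{proof}
We first note that a $D$-module $\mathcal H$ with finitely generated stalks is $\cO$-coherent. Indeed, a finitely generated module with a connection over a local ring of a smooth variety is free. Near any point, generators of the stalk span an $\cO$-coherent $D$-submodule of $\mathcal H$. The quotient has free stalks and generic rank zero, so it vanishes.

By Noetherian induction we can now stratify $Y$ by finitely many smooth affine subvarieties, on each of which $H_j(L\iota^*\cC)$ is $\cO$-coherent for $j\leq i$. The complex $\cC$ is an iterated extension of the complexes $\iota_+\iota^!\cC$ for these strata. Each $\iota$ is an affine immersion, so $\iota_+$ is exact. Hence
\[
H_q(\iota_+\iota^!\cC)=\iota_+H_{q+\operatorname{codim}Y'}(L\iota^*\cC),
\]
and this is holonomic for $q\leq i-e$.
\end{proof}

\subsection{The finiteness theorem}\label{subsec:main}

We can now prove the general criterion.

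\begin{theorem}\label{thm:criterion}
Let $U$ be a freely generated VOA, and let $U\to V$ be a homomorphism with kernel $I$ and cokernel $Q$. Assume that
\begin{enumerate}
\item $V$, $I$ and $Q$ are resolvable over $U$;
\item the associated variety of $U/I$ satisfies \textup{(S)}.
\end{enumerate}
Let $M_1,\dots,M_n$, $n\geq0$, be graded $V$-modules that are resolvable over $U$. Then $H_i^{\mathrm{ch}}(X,V;M_1,\dots,M_n)$ is finite-dimensional for every smooth projective curve $X$ with $n$ marked points and every $i$.
\end{theorem}

\begin{proof}
Fix $i$, let $\delta$ be as in Section~\ref{sec:def}, and choose $m>i+\delta$. By (C2), we may insert $V$ at $m$ further points $y_1,\dots,y_m$ without changing the chiral homology of $V$. Form the complexes $\cC_{k,l}$ for this enlarged set of marked points.

Let $\iota:Y'\to Y_{k+l}$ be a smooth connected affine locally closed subvariety. Shrink it so that there are coordinates along the moving points. By (C1),
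\[
L\iota^*\cC_{k,l}=C_{Y'}(U;M_1,\dots,M_n,I,\dots,I,Q,\dots,Q,V,\dots,V),
\]
with $m$ copies of $V$ at constant points. By Proposition~\ref{prop:generic}, its homology in degrees $j\leq i$ has finitely generated stalks over a dense open subset of $Y'$.

By Lemma~\ref{lem:holonomic}, $H_q(\cC_{k,l})$ is holonomic for $q\leq i-k-l$. The theorem follows from Lemma~\ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:criterion} to the homomorphism $\cW\to H_f(A)$ and the modules $H_f(M_s)$. Its hypotheses hold by Corollary~\ref{cor:W}.
\end{proof}

\end{document}
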